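\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The Intuitive Criterion in Bilateral Trading:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nishimura (2022) showed that, when an informed seller designs the mechanism for
trading with an informed buyer, the intuitive criterion selects the
Rothschild--Stiglitz--Wilson allocation, up to interim payoffs. We give a short,
self-contained proof. The Abreu--Matsushima mechanism of the original argument
is replaced by a menu with one optional surcharge. No Lagrange multipliers or
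trembles are needed, and a genericity assumption is dropped.
\end{abstract}

\noindent{\it Keywords:} Informed principal; Bilateral trade; Intuitive
criterion; Rothschild--Stiglitz--Wilson allocation; Side bet

\noindent{\bf JEL Classification} C72 $\cdot$ D82 $\cdot$ D86

\section{Introduction}\label{sec:intro}

This paper concerns a seller who knows the quality of her good and chooses how
to sell it to a buyer who knows his own taste. Her choice of mechanism is a
signal, so there are typically many equilibria. Which of them rest on
reasonable beliefs? How elaborate must a deviation be to upset the others?

The theory of such games goes back to \citet{Myerson} and \citet{MT}. For an
agent without private information, Maskin and Tirole showed that, under sorting
assumptions, the intuitive criterion of \citet{CK} selects the
Rothschild--Stiglitz--Wilson (RSW) allocation. This is the principal's best
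allocation among those that would remain acceptable to the agent if he learned
her type. The main result of \citet[Theorems 3--5]{Nishimura} carries this
conclusion over to bilateral trade with private information on both sides:
every RSW allocation is an intuitive equilibrium, and every intuitive
equilibrium gives both parties the interim payoffs of some RSW allocation.

Nishimura's proof, the only one we know, is long. Its existence half uses two
Lagrangian characterizations and a limit of perturbed games. Its uniqueness half
transforms an equilibrium three times and then virtually implements the result
by a mechanism in the style of \citet{AM}. That mechanism elicits the buyer's
belief with a scoring rule and is solved by a nine-step elimination of dominated
strategies. It addresses a real obstacle. If a middle type deviates to a plain
menu, a buyer who takes her for a high type may buy so much that low types would
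also gain from the deviation. The intuitive criterion then fails to rule them
out.

We remove this obstacle without eliciting any belief. The seller offers a menu
and keeps the option to levy a surcharge proportional to the purchase
probability minus its intended mean. She uses the option whenever the buyer buys
too much on average, whatever her type. Consequently, a more optimistic buyer
makes exactly the intended purchases. One inequality, \eqref{eq:key} below,
establishes this. The rest of the proof shows that being RSW and being intuitive
both amount to a single elementary condition on the seller's payoffs, which we
call separation-proofness. The only outside result used is the theorem of
\citet{Nash} that every finite game has an equilibrium in mixed strategies.

Several ingredients have earlier sources. Separating from lower types by trading
less is the argument of \citet{CK} and \citet{MT}. The rearrangement in
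Lemma~\ref{lem:account} is due to \citet{GGKMS}, and it was \citet{Nishimura}
who used it to locate a deviating type in this model. Our existence step
streamlines the auxiliary games of \citet{Myerson} and \citet{Nishimura} with a
fictitious player in the manner of \citet{AD}.\footnote{For one-sided private
information, \citet{Dosis19,Dosis22} re-examines which allocations can be
supported as equilibria, and the earlier paper gives an alternative proof of the
sufficiency part of Maskin and Tirole's characterization.} The surcharge is
related to the quotas of \citet{JS} and to the moment-based transfers of
\citet{OP}. Closest to it is the construction of \citet{Whitmeyer}, who obtains
a unique equilibrium under private values and a given prior by adding zero-mean
bets on the agents' reports. Here values are interdependent, the buyer can
refuse the bet by opting out, and one mechanism must work for all of his
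beliefs.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:rsw} relates
RSW allocations to separation-proofness. Section~\ref{sec:example} shows the
surcharge at work. Section~\ref{sec:main} states the theorem and reduces it to
three propositions, and Section~\ref{sec:conc} concludes. The propositions are
proved in full in Appendix~\ref{sec:app}.

\section{The model}\label{sec:model}

The model is that of \citet{Nishimura}, in lighter notation and without the
assumption that the two valuations never coincide.

{\bf Environment.}
The seller has a type $i\in I=\{1,\dots,n\}$ and the buyer has a type
$j\in J=\{1,\dots,m\}$. The types are independent, with full-support priors
$p_1$ and $p_2$. The seller's and the buyer's valuations are
\[
v_1(i,j)=c_i+d_j,\qquad v_2(i,j)=a_i+b_j,
\]
where $c$ and $b$ are strictly increasing, $a$ is nondecreasing, and $d$ is
arbitrary. An outcome $(q,t)\in[0,1]\times\mathbb R$ consists of a probability
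of trade and a payment. It yields $t-v_1q$ to the seller and $v_2q-t$ to the
buyer. We write $E_j$ for expectation under $p_2$, and $\bar r=E_j[r_j]$ for
$r\in\mathbb R^J$.

{\bf Allocation and mechanism.}
An \emph{allocation} $f=(q,t)$ assigns an outcome to each pair $(i,j)$. Given
the buyer's belief $\pi\in\Delta(I)$, the interim trade probabilities and
payoffs are
\begin{align*}
Q_i^f&=E_j[q(i,j)], & U_i^f&=E_j[t(i,j)-v_1(i,j)q(i,j)],\\
S_j^{f,\pi}&=\textstyle\sum_i\pi_i\,q(i,j), &
W_j^{f,\pi}&=\textstyle\sum_i\pi_i\,[v_2(i,j)q(i,j)-t(i,j)].
\end{align*}
Let $W^f=W^{f,p_1}$. Because valuations are additive, the seller's incentive
constraints, and the buyer's incentive and participation constraints, read
\begin{align}
&U_i^f\ge U_k^f+(c_k-c_i)Q_k^f &&\text{for all } i,k\in I,
\tag{S-IC}\label{SIC}\\
&W_j^{f,\pi}\ge W_l^{f,\pi}+(b_j-b_l)S_l^{f,\pi}\ \text{ and }\ W_j^{f,\pi}\ge0
&&\text{for all } j,l\in J. \tag{B-$\pi$}\label{B}
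\end{align}
We call $f$ \emph{feasible} if $U^f\ge0$ and $f$ satisfies \eqref{SIC} and
\eqref{B} for $\pi=p_1$.

In a \emph{mechanism} $G$, the parties simultaneously send messages from finite
sets, and a function $g$ maps the messages to an outcome. The buyer always has
an opt-out message $0$, which yields the outcome $(0,0)$. Let $BN(G,\pi)$ be the
nonempty set of allocations induced by (mixed) Bayesian Nash equilibria of $G$
under the belief $\pi$. Every type plays a best response, including types to
which $\pi$ gives probability zero. Since a type can imitate any other type and
the buyer can opt out, each allocation in $BN(G,\pi)$ satisfies \eqref{SIC} and
\eqref{B}.

{\bf Mechanism-selection game and equilibrium.}
Having learned her type, the seller announces a mechanism, which is then played.
A feasible allocation $f$ is an \emph{equilibrium} if, for every $G$, there are
a belief $\pi$ and an allocation $f'\in BN(G,\pi)$ with $U^{f'}\le U^f$.

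{\bf Intuitive equilibrium.}
Let $N^f(G)$ be the set of \emph{non-losing} types, that is, those $i$ with
$U_i^{f'}\ge U_i^f$ for some $\pi\in\Delta(I)$ and some $f'\in BN(G,\pi)$. A
belief is \emph{reasonable} if its support lies in $N^f(G)$. A type
$k\in N^f(G)$ \emph{deviates convincingly} to $G$ if $U_k^{f'}>U_k^f$ for every
reasonable $\pi$ and every $f'\in BN(G,\pi)$. An equilibrium is
\emph{intuitive} if no type deviates convincingly to any mechanism.

\section{RSW allocation}\label{sec:rsw}

The row $f(i,\cdot)$ of an allocation is \emph{safe} if \eqref{B} holds for the
belief concentrated on $i$. The allocation is \emph{safe} if it satisfies
\eqref{SIC} and all its rows are safe.

\begin{defi}
A safe allocation $f^*$ is \emph{RSW} if $U^{f^*}\ge U^f$ for every safe $f$.
\end{defi}

Such allocations exist. Indeed, maximizing $U_i^f$ over safe $f$ is a feasible
and bounded linear program, and taking row $i$ from a solution of the $i$th
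program, for each $i$, preserves \eqref{SIC}. All RSW allocations share one
payoff vector for the seller. It is nonnegative because no trade is safe.
Averaging over rows gives \eqref{B} for every $\pi$, so RSW allocations are
feasible.

A \emph{schedule} is a nondecreasing vector $r\in[0,1]^J$ of trade
probabilities. Define the buyer's \emph{rent} and the seller's \emph{profit} by
\[
\rho_j(r)=\sum_{l<j}(b_{l+1}-b_l)r_l,\qquad
\Phi_i(r)=E_j\big[(v_2(i,j)-v_1(i,j))\,r_j-\rho_j(r)\big].
\]
Both are linear in $r$. The profit $\Phi_i(r)$ is the most that type $i$ can
earn from $r$ when her type is known (Lemma~\ref{lem:screen}).

\begin{defi}
A vector $U\in\mathbb R_+^I$ is \emph{separation-proof} if there are no type $k$
and schedule $r$ such that
\begin{equation}\label{eq:sep}
\Phi_k(r)>U_k\qquad\text{and}\qquad
U_i\ge U_k+(c_k-c_i)\bar r\ \text{ for all } i<k.
\end{equation}
\end{defi}

In words, \eqref{eq:sep} says that type $k$ could earn her current payoff from
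$r$ with money to spare, and that no lower type would envy her that payoff at
that volume of trade.

\begin{prop}\label{prop:rsw}
(i) If $f^*$ is RSW, then $U^{f^*}$ is separation-proof.
(ii) If $f$ is feasible and $U^f$ is separation-proof, then some RSW allocation
$f^*$ satisfies $U^{f^*}=U^f$ and $W^{f^*}=W^f$.
\end{prop}

\section{Illustrative example}\label{sec:example}

The following example, which the proofs do not use, is from
\citet[Appendix C]{Nishimura}. The priors are uniform, $c=(0,100,200)$, $d=0$,
$a=(300,600,900)$, and $b=(200,400)$. Nishimura exhibits an equilibrium with
$U=(525,460,425)$ from which no type deviates convincingly to a plain menu, that
is, to a mechanism in which only the buyer has a choice to make.

Take $k=2$ and $r=(0.06,1)$. Then $\bar r=0.53$ and $\Phi_2(r)=465$, so
\eqref{eq:sep} holds. Let the middle type offer the outcomes $(0.06,\,47.7)$ and
$(1,\,983)$. If the buyer believes that she is the middle type, his low type
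takes the first and his high type the second. The middle seller then earns
$462.35>460$, while the low seller would earn only $515.35<525$. If he believes
that she is the high type, however, he always takes the second outcome, and the
low seller would earn $983$. So the low seller is non-losing.

Now let the seller decide, simultaneously with the buyer's choice, whether to
add $1000\,(q-0.53)$ to the payment for the chosen outcome. If the buyer always
took the second outcome, she would levy the surcharge, and he would rather take
the first. In equilibrium under the optimistic belief, she levies it with a
probability between $0.105$ and $0.305$, and he chooses as intended. The
surcharge then has mean zero, so the seller's payoffs are again $462.35$ and
$515.35$. Pessimistic beliefs give the low seller at most $465+53<525$ (see the
proof of Proposition~\ref{prop:unique}). She is therefore a losing type, and the
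middle type's deviation is convincing.

\section{Intuitive equilibrium allocation}\label{sec:main}

The theorem below comprises Theorems 3, 4, and 5 of \citet{Nishimura}.

\begin{thm}\label{thm:main}
Every RSW allocation is an intuitive equilibrium. Conversely, for every
intuitive equilibrium $f$, there is an RSW allocation $f^*$ with $U^f=U^{f^*}$
and $W^f=W^{f^*}$.
\end{thm}

\subsection{Existence}

\begin{prop}\label{prop:exist}
If $f$ is feasible and $U^f$ is separation-proof, then $f$ is an intuitive
equilibrium.
\end{prop}

After a deviation, we let the buyer's belief rest on the types who gain most
from it. If their gain were positive, one of them would satisfy \eqref{eq:sep}.
Propositions~\ref{prop:rsw}(i) and~\ref{prop:exist} give the first half of
Theorem~\ref{thm:main}.

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
If $f$ is an intuitive equilibrium, then $U^f$ is separation-proof.
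\end{prop}

Otherwise, a type satisfying \eqref{eq:sep} deviates convincingly to a menu with
an optional surcharge, as in Section~\ref{sec:example}.
Propositions~\ref{prop:unique} and~\ref{prop:rsw}(ii) give the second half of
Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conc}

Every unintuitive equilibrium is upset by a mechanism in which the buyer has $m$
messages besides opting out and the seller has two. The example shows that the
seller's two messages cannot be reduced to one. Unlike Nishimura's mechanism,
ours need not be dominance solvable. It controls the payoffs in all Bayesian
Nash equilibria, which is what the intuitive criterion requires.

\citet{Nishimura} also describes RSW allocations and their undominatedness
through virtual surpluses (his Theorems 1 and 2) and determines the set of all
equilibria, intuitive or not (his Proposition 1). Those results are of
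independent interest. We have neither used nor reproved them.

\appendix
\section{Appendix}\label{sec:app}

The first lemma is the standard fact about one-dimensional screening.

\begin{lem}\label{lem:screen}
(i) If $f$ satisfies \eqref{B}, then $S=S^{f,\pi}$ is a schedule and
$W_j^{f,\pi}\ge\rho_j(S)$ for all $j$. In particular, if row $i$ is safe, then
$r=q(i,\cdot)$ is a schedule and $U_i^f\le\Phi_i(r)$.

\noindent(ii) For any schedule $r$ and any $y\le\Phi_i(r)$, there is a safe row
$i$ with trade probabilities $r$ that gives $y$ to the seller of type $i$ and
$\rho_j(r)+\Phi_i(r)-y$ to the buyer of type $j$.
\end{lem}

\begin{proof}
(i) Write $W=W^{f,\pi}$. The constraints between $j$ and $j+1$ say that
\[
(b_{j+1}-b_j)S_j\le W_{j+1}-W_j\le(b_{j+1}-b_j)S_{j+1}.
\]
So $S$ is nondecreasing. Sum the left inequalities and use $W_1\ge0$.

(ii) Choose the payments that give the buyer the stated payoffs, which are
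nonnegative. The seller is left with $y$. Monotonicity of $r$ gives
$\rho_j(r)-\rho_l(r)\ge(b_j-b_l)r_l$ for all $j,l$, so the row is safe.
\end{proof}

The second lemma compares an allocation with what the seller's types could earn
separately. Its first paragraph is the argument of \citet{GGKMS}.

\begin{lem}\label{lem:account}
Let $f$ satisfy \eqref{B}. There are schedules $r^i$ with $\bar r^i=Q_i^f$, one
for each $i$ in the support of $\pi$, such that
\begin{equation}\label{eq:account}
\sum_i\pi_i\big[\Phi_i(r^i)-U_i^f\big]
=E_j\Big[W_j^{f,\pi}-\sum_i\pi_i\rho_j(r^i)\Big],
\end{equation}
and the bracket on the right is nonnegative for every $j$.
\end{lem}

\begin{proof}
Restrict $i$ to the support of $\pi$, and let $\omega_{ij}=\pi_i\,p_2(j)$. Among
the arrays $(r^i_j)$ with entries in $[0,1]$, row means $\bar r^i=Q_i^f$, and
column means $\sum_i\pi_ir^i_j=S_j^{f,\pi}$, take one that minimizes
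$\sum_{i,j}\omega_{ij}(r^i_j)^2$. The set is compact and contains $q$. Suppose
that $r^i_j>r^i_{j+1}$. The column means are nondecreasing by
Lemma~\ref{lem:screen}, so $r^h_j<r^h_{j+1}$ for some $h$. Lower the entries
$(i,j)$ and $(h,j+1)$ and raise the entries $(i,j+1)$ and $(h,j)$, each by
$\delta$ divided by its weight $\omega$. For small $\delta>0$ the array stays in
the set, and the objective has derivative
$2(r^i_{j+1}-r^i_j+r^h_j-r^h_{j+1})<0$ at $\delta=0$. This contradicts
minimality, so every $r^i$ is a schedule.

Since $v_2-v_1$ is additive, expected surplus depends only on the row and column
means. It is therefore the same for $q$ and for $(r^i_j)$:
\[
\sum_i\pi_iU_i^f+E_j\big[W_j^{f,\pi}\big]
=\sum_i\pi_i\big(\Phi_i(r^i)+E_j[\rho_j(r^i)]\big).
\]
This is \eqref{eq:account}. Finally,
$\sum_i\pi_i\rho_j(r^i)=\rho_j(S^{f,\pi})\le W_j^{f,\pi}$ by linearity and
Lemma~\ref{lem:screen}.
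\end{proof}

The third lemma scales down the schedule in \eqref{eq:sep}.

\begin{lem}\label{lem:trim}
If $U\in\mathbb R^I_+$ is not separation-proof, there are a type $k$ and a
schedule $r$ such that

\noindent(a) $\Phi_k(r)>U_k$, and $\Phi_k(r)+(c_k-c_i)\bar r<U_i$ for all $i<k$;

\noindent(b) $\Phi_k(s)\le\Phi_k(r)$ for every schedule $s$ with
$\bar s\le\bar r$.
\end{lem}

\begin{proof}
Let $(k,r^0)$ satisfy \eqref{eq:sep}. Then $\Phi_k(r^0)>0$, so $\bar r^0>0$. At
$\theta=U_k/\Phi_k(r^0)\in[0,1)$, the schedule $\theta r^0$ has profit exactly
$U_k$ and satisfies the inequalities in (a) for $i<k$ strictly. Hence
$\theta r^0$ satisfies (a) for some slightly larger $\theta<1$. Put
$y=\Phi_k(\theta r^0)>0$, and let $r$ have the least mean in the compact set of
schedules with $\Phi_k=y$. Then $r$ also satisfies (a). If a schedule $s$
violated (b), then $(y/\Phi_k(s))\,s$ would have profit $y$ and a smaller mean
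than $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rsw}]
(i) Suppose that $U=U^{f^*}$ is not separation-proof. Take $(k,r)$ from
Lemma~\ref{lem:trim}, and put $y_i=\Phi_k(r)+(c_k-c_i)\bar r$ for every $i$. If
$y_i>U_i$, then $i\ge k$ by (a), and so $\Phi_i(r)-y_i=(a_i-a_k)\bar r\ge0$. For
each such $i$, use Lemma~\ref{lem:screen}(ii) to replace row $i$ of $f^*$ by a
safe row with schedule $r$ and payoff $y_i$. A type $h$ now gets $y_h$ from any
new row, at most $U_h$ from any old row, and $\max\{y_h,U_h\}$ from her own row.
The new allocation is thus safe. It gives type $k$ more than $U_k$, a
contradiction.

(ii) Write $U=U^f$ and apply Lemma~\ref{lem:account} with $\pi=p_1$. By
\eqref{SIC}, each pair $(k,r^k)$ satisfies the second condition in
\eqref{eq:sep}, so $\Phi_k(r^k)\le U_k$. Every bracket on the left of
\eqref{eq:account} is therefore nonpositive and every bracket on the right is
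nonnegative, so all of them vanish. Let $f^*$ consist of the safe rows given by
Lemma~\ref{lem:screen}(ii) for the schedules $r^i$ and the payoffs
$\Phi_i(r^i)$. Then $U^{f^*}=U$, $W^{f^*}=W^f$, and $Q^{f^*}=Q^f$. In particular
$f^*$ inherits \eqref{SIC} from $f$, and is safe.

If $f^*$ were not RSW, some safe $f'=(q',t')$ would give some type more than
$U$. Let $k$ be the lowest such type and $r=q'(k,\cdot)$. Then
$\Phi_k(r)\ge U_k^{f'}>U_k$ by Lemma~\ref{lem:screen}(i), and for $i<k$,
\[
U_i\ge U_i^{f'}\ge U_k^{f'}+(c_k-c_i)\bar r\ge U_k+(c_k-c_i)\bar r .
\]
So $(k,r)$ satisfies \eqref{eq:sep}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Write $U=U^f$, fix a mechanism $G$, and let $N=N^f(G)$. If $N$ is empty, every
continuation equilibrium deters every type, and no type deviates convincingly.
Otherwise it suffices to find a reasonable $\pi$ and an $f'\in BN(G,\pi)$ with
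$U^{f'}\le U$.

Consider the finite game with one player for each type of each party, who picks
a message in $G$, and one further player, who picks a type $h\in N$. A seller
type receives her expected payoff in $G$, with $j$ drawn from $p_2$. A buyer
type receives his payoff in $G$ against the seller type $h$. The further player
receives the payoff of seller type $h$ minus $U_h$. Take a Nash equilibrium, and
let $\pi\in\Delta(N)$ be the further player's strategy. The other strategies
induce some $f'\in BN(G,\pi)$, and $\pi$ is concentrated on types that attain
$\gamma=\max_{h\in N}(U_h^{f'}-U_h)$. Types outside $N$ lose, so it remains to
show that $\gamma\le0$.

Suppose that $\gamma>0$. Then $U_i^{f'}\le U_i+\gamma$ for all $i\in I$. By
Lemma~\ref{lem:account} applied to $f'$, there are a type $k$ in the support of
$\pi$ and a schedule $r$ with $\bar r=Q_k^{f'}$ and
$\Phi_k(r)\ge U_k^{f'}=U_k+\gamma$. By \eqref{SIC} for $f'$, every $i$ satisfies
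\[
U_i\ge U_i^{f'}-\gamma\ge U_k^{f'}-\gamma+(c_k-c_i)\bar r
=U_k+(c_k-c_i)\bar r .
\]
So $(k,r)$ satisfies \eqref{eq:sep}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Suppose that $U=U^f$ is not separation-proof, and take $(k,r)$ from
Lemma~\ref{lem:trim}. We construct a convincing deviation for type $k$.

\medskip\noindent{\bf Step 1: the mechanism.}
Fix $K>a_n-a_1$. Fix $\varepsilon>0$ smaller than every gap $b_{j+1}-b_j$ and
such that $\Phi_k(r)-\varepsilon\bar r>U_k$. Put $r_0=\tau_0=0$ and
$\tau_l=(a_k+b_l-\varepsilon)r_l-\rho_l(r)$ for $l\in J$. In the mechanism $G$,
the seller sends $z\in\{0,1\}$, the buyer sends $l\in J\cup\{0\}$, and
\[
g(z,0)=(0,0),\qquad
g(z,l)=\big(r_l,\ \tau_l+zK(r_l-\bar r)\big)\quad\text{for } l\in J.
\]
Without the surcharge, a buyer of type $j$ who faces type $k$ values message
$l$ at
\[
w_j(l)=(a_k+b_j)r_l-\tau_l=\sum_{h=1}^{l}(b_j-b_h+\varepsilon)(r_h-r_{h-1}).
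\]
The first factor in the sum is positive for $h\le j$ and negative for $h>j$.
Hence
\begin{equation}\label{eq:strict}
w_j(l)\le w_j(j),\quad\text{with equality only if } (r_l,\tau_l)=(r_j,\tau_j).
\end{equation}

\noindent{\bf Step 2: the buyer never buys too much.}
Fix any belief $\pi$ and any Bayesian Nash equilibrium of $G$ under $\pi$, with
allocation $f'$. Put $\alpha=\sum_i\pi_ia_i$. Let $\ell$ be the buyer's message,
viewed as a random variable jointly distributed with $j$, and let
$s_j=E[r_\ell\mid j]$. Sending $z=1$ rather than $z=0$ leaves trade unchanged
and raises the seller's expected revenue by
\[
B=K\big(\bar s-\Pr(\ell\ne0)\,\bar r\big)\ \ge\ K(\bar s-\bar r).
\]
Thus every seller type collects the expected surcharge $B^+=\max\{B,0\}$, and
all seller types receive the same expected payment $T=E[\tau_\ell]+B^+$.

Averaged over $j$, the buyer's equilibrium payoff is
$E[w_j(\ell)]+(\alpha-a_k)\bar s-B^+$. If he always sent $l=j$ instead, the
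surcharge would have mean zero whatever the seller does, and his average payoff
would be $E[w_j(j)]+(\alpha-a_k)\bar r$. Optimality therefore gives
\begin{equation}\label{eq:key}
E\big[w_j(j)-w_j(\ell)\big]+B^+\ \le\ (\alpha-a_k)(\bar s-\bar r).
\end{equation}
By \eqref{eq:strict}, the left side is at least $K(\bar s-\bar r)$. Since
$K>\alpha-a_k$, it follows that $\bar s\le\bar r$.

\medskip\noindent{\bf Step 3: the payoff of type $k$.}
If $\alpha\ge a_k$, the right side of \eqref{eq:key} is nonpositive, so both
terms on the left vanish. By \eqref{eq:strict},
$(r_\ell,\tau_\ell)=(r_j,\tau_j)$ with probability one, and hence
\begin{equation}\label{eq:gain}
U_k^{f'}=\Phi_k(r)-\varepsilon\bar r>U_k .
\end{equation}
If $\alpha<a_k$, apply Lemma~\ref{lem:screen}(i) to $f'$. It shows that $s$ is a
schedule and that
$T=E_j[(\alpha+b_j)s_j-W_j^{f',\pi}]\le E_j[(a_k+b_j)s_j-\rho_j(s)]$. Hence
$U_k^{f'}\le\Phi_k(s)\le\Phi_k(r)$ by Lemma~\ref{lem:trim}(b). In both cases,
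$U_k^{f'}\le\Phi_k(r)$.

\medskip\noindent{\bf Step 4: the deviation is convincing.}
All seller types trade according to $s$ and receive $T$. So for $i<k$,
Lemma~\ref{lem:trim}(a) gives
\[
U_i^{f'}=U_k^{f'}+(c_k-c_i)\bar s\le\Phi_k(r)+(c_k-c_i)\bar r<U_i .
\]
As $\pi$ and $f'$ were arbitrary, $N^f(G)\subseteq\{k,\dots,n\}$. Inequality
\eqref{eq:gain}, for the belief concentrated on $k$, shows that $k\in N^f(G)$.
Every reasonable belief has $\alpha\ge a_k$, so \eqref{eq:gain} holds in all of
its continuation equilibria. Type $k$ thus deviates convincingly, and $f$ is not
intuitive.
\end{proof}

\end{document}
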